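\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\minsup}{\textnormal{\textsf{sp}}}
\newcommand{\occ}{\textnormal{\textsf{occ}}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}

\title[Superpatterns and inflations]{Superpatterns and inflations: \\ downsets containing every small pattern}
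\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation is a $k$-superpattern if it contains all $k!$ patterns of size $k$. Counting subsequences shows that its size is at least $k^2/e^2\approx 0.1353k^2$, and this bound has previously been improved only by a factor of $1.000076$. We prove that every $k$-superpattern has size greater than $k^2/5$, and at least $0.2058(k-8)^2$ when $k\geqslant 8$. The proof rests on an exact inequality that holds in every permutation: a pattern has at least as many occurrences as there are ways of inflating its points to monotone runs so that the result still occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be the set of permutations of $\{1,\ldots,n\}$, and write $|\sigma|=n$ for the \emph{size} of $\sigma\in S_n$. We identify $\sigma$ with its \emph{plot}, the set of points $(i,\sigma(i))$. A nonempty set of these points \emph{forms} the permutation $\pi$ if their heights, read from left to right, are ordered in the same way as the entries of $\pi$.

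\begin{defn}
An \emph{occurrence} of $\pi$ in $\sigma$ is a set of points of $\sigma$ that forms $\pi$. We write $\occ(\pi,\sigma)$ for the number of occurrences. If there is at least one, then $\sigma$ \emph{contains} the \emph{pattern} $\pi$, and we write $\pi\preceq\sigma$.
\end{defn}

Containment is a partial order, graded by size. We ask how small a permutation can be if its downset includes an entire rank of this order.

\begin{defn}
A permutation is a \emph{$k$-superpattern} if it contains every element of $S_k$. The least size of a $k$-superpattern is denoted $\minsup(k)$.
\end{defn}

For example, $25314$ is a $3$-superpattern. A $k$-superpattern also contains every permutation of size less than $k$.

The problem of estimating $\minsup(k)$ was posed by Arratia~\cite{Arratia}. A $k$-superpattern of size $n$ must satisfy $\binom nk\geqs k!$, which gives $\minsup(k)\geqs k^2/e^2$. Arratia conjectured that this is asymptotically correct, and gave a construction of size $k^2$. The upper bound was reduced to $(2/3+o(1))k^2$ by Eriksson, Eriksson, Linusson and W\"astlund~\cite{EELW}, to $k(k+1)/2$ by Miller~\cite{Miller}, and to $\ceil{(k^2+1)/2}$ by Engen and Vatter~\cite{EV}.

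The lower bound has barely moved. Chroman, Kwan and Singhal~\cite{CKS} refuted Arratia's conjecture by proving that
$$
\minsup(k)\;\geqs\;1.000076\,k^2/e^2
$$
for large $k$, and to our knowledge this is the best bound in the literature. Hunter~\cite{Hunter} showed that $k^2/2$ is the correct order, including the constant, for words over an alphabet of only $(1+o(1))k$ letters. That result does not apply to permutations, whose letters are all distinct. See~\cite{EV} for a survey, and~\cite{ADT} for a recent discussion of the problem and its random analogue.

For the counting bound to be nearly tight, different subsets of points would have to form different patterns most of the time. Bevan, Homberger and Tenner~\cite{BHT} characterized the permutations in which this happens without exception. Such a permutation is called \emph{$j$-prolific} if all ways of deleting $j$ points leave distinct patterns. They proved that this holds exactly when every two points are at $L_1$ distance at least $j+2$. So repeated patterns are caused by points that lie close together.

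Our starting point is that a superpattern has to contain the patterns whose own points lie close together, and each of these brings with it many occurrences of a single smaller pattern. The following standard construction describes the patterns we have in mind.

\begin{defn}
Let $\pi\in S_m$, and let $\bbeta=(\beta_1,\ldots,\beta_m)$ be a tuple of nonempty permutations. The \emph{inflation} $\pi[\bbeta]$ is obtained by replacing the $i$th point of $\pi$, for each $i$, with a block of points that forms $\beta_i$ and occupies consecutive positions and consecutive values. The blocks are placed relative to each other as the points of $\pi$ are.

For $v\in\bbZ^m$, the \emph{monotone inflation} $\pi\langle v\rangle$ is the inflation whose $i$th block has $|v_i|+1$ points, and is increasing if $v_i\geqs0$ and decreasing if $v_i<0$.
\end{defn}

See Figure~\ref{fig:inflation} for an example.

\begin{figure}[htbp]
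\centering
\begin{tikzpicture}[scale=0.45]
  \fill[blue!12] (0.6,1.6) rectangle (2.4,3.4);
  \fill[blue!12] (2.6,3.6) rectangle (5.4,6.4);
  \fill[blue!12] (5.6,0.6) rectangle (6.4,1.4);
  \draw[gray!60,very thin] (1,1) grid (6,6);
  \foreach \y [count=\x] in {2,3,6,5,4,1} {\fill (\x,\y) circle (0.17);}
\end{tikzpicture}
\caption{The monotone inflation $231\langle 1,-2,0\rangle=236541$. Any choice of one point from each block forms $231$.}
\label{fig:inflation}
\end{figure}

We have two main results. The first holds for every permutation $\sigma$ and every $\pi\in S_m$ (Corollary~\ref{cor:monotone}):
\begin{center}
$\occ(\pi,\sigma)$ is at least the number of $v\in\bbZ^m$ for which $\pi\langle v\rangle\preceq\sigma$.
\end{center}
It is a special case of a weighted inequality, Theorem~\ref{thm:inflation}, which we prove in Section~\ref{section:counting}. It implies that in a $k$-superpattern, every pattern whose size is a fixed fraction of $k$ occurs exponentially many times.

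The second result follows on comparing these forced repetitions with the number of subsets available (Theorem~\ref{thm:fifth}):
\begin{center}
For every $k$, every $k$-superpattern has size greater than $k^2/5$.
\end{center}
This is proved in Section~\ref{section:lower}. In Section~\ref{section:weightings}, we construct a better weighting and obtain $\minsup(k)\geqs0.2058(k-8)^2$ for $k\geqs8$ (Corollary~\ref{cor:best}). Asymptotically, this exceeds the previous lower bound by $52\%$, and reduces the ratio between the bound of Engen and Vatter and the best lower bound from $3.69$ to $2.43$.

We do not determine the asymptotics of $\minsup(k)$. Indeed, we show that no choice of weighting takes our bound beyond $k^2/4$ (Proposition~\ref{prop:limit}). Section~\ref{section:further} collects some remaining questions.

\section{Counting occurrences by means of inflations}
\label{section:counting}

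An occurrence of $\pi[\beta_1,\ldots,\beta_m]$ yields $|\beta_1|\cdots|\beta_m|$ occurrences of $\pi$. The difficulty is that occurrences of different inflations can overlap in complicated ways, so these contributions cannot be added. We show that each inflation can nevertheless be credited with a fixed share of the occurrences of $\pi$. The permissible shares are determined by the case $m=1$.

\begin{defn}
A \emph{weighting} assigns a real number $w(\beta)\geqs0$ to each nonempty permutation $\beta$. It is \emph{admissible} if, for every permutation $\rho$,
$$
\sum_{\beta\preceq\rho}w(\beta)\;\leqs\;|\rho| .
$$
Here each pattern of $\rho$ is counted once, however often it occurs. For a tuple $\bbeta=(\beta_1,\ldots,\beta_m)$, we write $w(\bbeta)=w(\beta_1)\cdots w(\beta_m)$.
\end{defn}

\begin{obs}\label{obs:monotone}
The weighting that gives weight $1$ to each monotone permutation, and weight $0$ to all others, is admissible.
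\end{obs}

\begin{proof}
Suppose that the longest increasing and decreasing subsequences of $\rho$ have $a$ and $b$ points, respectively. Then $\rho$ contains exactly $a+b-1$ monotone patterns, since the pattern $1$ is both increasing and decreasing. An increasing subsequence and a decreasing subsequence share at most one point, so $a+b-1\leqs|\rho|$.
\end{proof}

To pass from one block to many, we consider arbitrary families of tuples of points. This generality is what allows an induction.

\begin{defn}
Let $P$ be the plot of a permutation, and let $\FFF\subseteq P^m$. A tuple $(\beta_1,\ldots,\beta_m)$ of nonempty permutations is \emph{realized} in $\FFF$ if there are sets $B_1,\ldots,B_m\subseteq P$ such that $B_i$ forms $\beta_i$ for each $i$, and
$$
B_1\times\cdots\times B_m\;\subseteq\;\FFF .
$$
The finite set of tuples realized in $\FFF$ is denoted $\RRR(\FFF)$.
\end{defn}

The next lemma is modelled on the reverse Sauer inequality of Bollob\'as, Leader and Radcliffe~\cite{BLR,BR}. That inequality says that a subset of $\{0,1\}^m$ has at least as many elements as there are sets of coordinate directions in which it contains a subcube.

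\begin{lem}\label{lem:product}
Let $w$ be an admissible weighting, and let $P$ be the plot of a permutation. For every $m\geqs1$ and every $\FFF\subseteq P^m$,
$$
\sum_{\bbeta\in\RRR(\FFF)}w(\bbeta)\;\leqs\;|\FFF| .
$$
\end{lem}

\begin{proof}
We use induction on $m$. If $m=1$, then $\RRR(\FFF)$ is the set of patterns formed by subsets of $\FFF$. The claim is trivial if $\FFF$ is empty. Otherwise, it is the definition of admissibility, applied to the permutation formed by $\FFF$.

Suppose that $m>1$. For each $p\in P$, let
$$
\FFF_p\;=\;\big\{(p_1,\ldots,p_{m-1})\::\:(p_1,\ldots,p_{m-1},p)\in\FFF\big\}.
$$
For each tuple $\bgamma$ of $m-1$ nonempty permutations, let
$$
Q_{\bgamma}\;=\;\big\{p\in P\::\:\bgamma\in\RRR(\FFF_p)\big\}.
$$
Only finitely many of the sets $Q_{\bgamma}$ are nonempty.

Suppose that $(\bgamma,\beta)$ is realized in $\FFF$ by the sets $B_1,\ldots,B_m$. For every $p\in B_m$ we have $B_1\times\cdots\times B_{m-1}\subseteq\FFF_p$, so $\bgamma$ is realized in $\FFF_p$. Hence $B_m\subseteq Q_{\bgamma}$, and so $\beta$ is formed by a subset of $Q_{\bgamma}$. By the case $m=1$, it follows that, for each fixed $\bgamma$,
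$$
\sum_{\beta\::\:(\bgamma,\beta)\in\RRR(\FFF)}w(\beta)\;\leqs\;|Q_{\bgamma}| .
$$
We multiply by $w(\bgamma)$, sum over $\bgamma$, and exchange the order of summation:
$$
\sum_{\bbeta\in\RRR(\FFF)}w(\bbeta)
\;\leqs\;\sum_{\bgamma}w(\bgamma)\,|Q_{\bgamma}|
\;=\;\sum_{p\in P}\;\sum_{\bgamma\in\RRR(\FFF_p)}w(\bgamma).
$$
By the induction hypothesis, the inner sum on the right is at most $|\FFF_p|$. Since $\sum_{p\in P}|\FFF_p|=|\FFF|$, the lemma follows.
\end{proof}

We can now prove our first main result in its general form.

\begin{thm}\label{thm:inflation}
Let $w$ be an admissible weighting. For every permutation $\sigma$ and every $\pi\in S_m$,
$$
\occ(\pi,\sigma)\;\geqs\;\sum_{\bbeta\::\:\pi[\bbeta]\preceq\sigma}w(\bbeta).
$$
\end{thm}

\begin{proof}
Let $P$ be the plot of $\sigma$. Let $\FFF\subseteq P^m$ be the set of occurrences of $\pi$, each listed from left to right, so that $|\FFF|=\occ(\pi,\sigma)$.

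Suppose that $\pi[\bbeta]\preceq\sigma$. Choose an occurrence of $\pi[\bbeta]$, and let $B_i\subseteq P$ be the part of it that corresponds to the $i$th block. Then $B_i$ forms $\beta_i$. Moreover, choosing one point from each of $B_1,\ldots,B_m$ always gives an occurrence of $\pi$, listed from left to right. Thus $\bbeta\in\RRR(\FFF)$, and the result follows from Lemma~\ref{lem:product}.
\end{proof}

Note that the sum is over tuples. Two different tuples both contribute, even if they yield the same inflated permutation.

Monotone permutations correspond bijectively to integers, with $0$ corresponding to the pattern $1$. So Observation~\ref{obs:monotone} gives the following special case.

\begin{cor}\label{cor:monotone}
For every permutation $\sigma$ and every $\pi\in S_m$,
$$
\occ(\pi,\sigma)\;\geqs\;\Big|\big\{v\in\bbZ^m\::\:\pi\langle v\rangle\preceq\sigma\big\}\Big| .
$$
\end{cor}

Equality can hold. If $\sigma\in S_n$ and $\pi\in S_m$ are both increasing, then each side is $\binom nm$. For another example, the pattern $12$ occurs five times in $25314$. The five vectors $(0,0)$, $(1,0)$, $(0,1)$, $(-1,0)$ and $(0,-1)$ give the inflations $12$, $123$, $123$, $213$ and $132$, all of which are contained in $25314$.

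\section{Bounding the size of superpatterns from below}
\label{section:lower}

The inflation $\pi\langle v\rangle$ has size $m+\|v\|_1$. In a $k$-superpattern, therefore, Corollary~\ref{cor:monotone} applies to every lattice point of an $m$-dimensional diamond.

\begin{cor}
If $\sigma$ is a $k$-superpattern and $1\leqs m\leqs k$, then every pattern of size $m$ occurs in $\sigma$ at least
$$
\Big|\big\{v\in\bbZ^m\::\:\|v\|_1\leqs k-m\big\}\Big|
$$
times.
\end{cor}

Taking $m=k$ recovers only Arratia's inequality. The gain comes from smaller values of $m$, for which there are fewer patterns but each must occur many times. Rather than choose the best $m$, we combine all of them in a generating function. As usual, $[z^k]f(z)$ denotes the coefficient of $z^k$ in the formal power series $f(z)$.

\begin{defn}
The \emph{generating function} of a weighting $w$ is
$$
W(z)\;=\;\sum_{\beta}w(\beta)\,z^{|\beta|}.
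$$
\end{defn}

\begin{prop}\label{prop:cosh}
Let $w$ be an admissible weighting with generating function $W$, and let $y>0$. If there is a $k$-superpattern of size $n$, then
$$
\cosh\big(2\sqrt{yn}\,\big)\;\geqs\;[z^k]\,\frac{1}{(1-z)\big(1-yW(z)\big)} .
$$
\end{prop}

\begin{proof}
Let $\sigma\in S_n$ be a $k$-superpattern, and let $\pi\in S_m$ with $m\geqs1$. Then $\sigma$ contains $\pi[\bbeta]$ whenever $|\beta_1|+\cdots+|\beta_m|\leqs k$. The total weight of these tuples is $[z^k]\,W(z)^m/(1-z)$. By Theorem~\ref{thm:inflation}, this is a lower bound for $\occ(\pi,\sigma)$.

Each set of $m$ points of $\sigma$ is an occurrence of exactly one element of $S_m$. Summing over $\pi\in S_m$ therefore gives
\begin{equation}\label{eq:main}
\binom nm\;\geqs\;m!\;[z^k]\,\frac{W(z)^m}{1-z}.
\end{equation}
This also holds for $m=0$, when both sides equal $1$.

Now multiply~\eqref{eq:main} by $y^m/m!$ and sum over $m\geqs0$. Since $W$ has no constant term, the right-hand sides sum to
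$$
[z^k]\,\frac{1}{(1-z)\big(1-yW(z)\big)} .
$$
For the left-hand sides, we use $\binom nm\leqs n^m/m!$ and $\binom{2m}{m}\leqs4^m$ to obtain
$$
\sum_{m\geqs0}\binom nm\frac{y^m}{m!}
\;\leqs\;\sum_{m\geqs0}\frac{(yn)^m}{(m!)^2}
\;\leqs\;\sum_{m\geqs0}\frac{(4yn)^m}{(2m)!}
\;=\;\cosh\big(2\sqrt{yn}\,\big).
$$
This proves the proposition.
\end{proof}

For the monotone weighting, the coefficient on the right satisfies a two-term recurrence, and we obtain our second main result.

\begin{thm}\label{thm:fifth}
For each positive integer $k$, we have $\minsup(k)>k^2/5$.
\end{thm}

\begin{proof}
Let $n=\minsup(k)$. There is one monotone permutation of size $1$, and there are two of each larger size. So the weighting of Observation~\ref{obs:monotone} has generating function
$$
W(z)\;=\;z+\frac{2z^2}{1-z}\;=\;\frac{z(1+z)}{1-z}.
$$
Take $y=2$, so that $(1-z)\big(1-yW(z)\big)=1-3z-2z^2$. Proposition~\ref{prop:cosh} then states that $\cosh\big(2\sqrt{2n}\,\big)\geqs u_k$, where
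$$
u_0=1,\qquad u_1=3,\qquad u_j=3u_{j-1}+2u_{j-2}\quad\text{for }j\geqs2 .
$$

Let $\theta=(3+\sqrt{17})/2=3.561\ldots$, which satisfies $\theta^2=3\theta+2$. Since $\theta<4$, the inequality $u_j\geqs\frac34\theta^j$ holds for $j=0$ and $j=1$. By the recurrence, it holds for all $j$. On the other hand, $\cosh t<\frac34e^t$ whenever $t\geqs1$. Therefore
$$
e^{2\sqrt{2n}}\;>\;\theta^k .
$$
Since $\ln\theta>1.269$, we conclude that
$$
n\;>\;\frac{(\ln\theta)^2}{8}\,k^2\;>\;0.201\,k^2 ,
$$
as required.
\end{proof}

The same bound applies to a word over any ordered alphabet that contains every permutation of size $k$ as a pattern. Breaking ties between equal letters turns such a word into a $k$-superpattern of the same size.

\section{Constructions of admissible weightings}
\label{section:weightings}

Any admissible weighting gives a quadratic lower bound, with a constant that can be read off from its generating function.

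\begin{thm}\label{thm:general}
Let $w$ be a nonzero admissible weighting that vanishes on all permutations of size greater than $B$, and let $W$ be its generating function. For every $x\in(0,1)$ and every $k\geqs B-1$,
$$
\minsup(k)\;\geqs\;\tfrac14\,W(x)\,(\ln x)^2\,(k-B+1)^2 .
$$
\end{thm}

\begin{proof}
Write $W(z)=\sum_{b=1}^B w_bz^b$, put $y=1/W(x)$, and let
$$
u_j\;=\;[z^j]\,\frac{1}{(1-z)\big(1-yW(z)\big)} .
$$
These coefficients satisfy
$$
u_j\;=\;1+y\sum_{b=1}^{\min(B,j)}w_b\,u_{j-b},
$$
so they are all at least $1$.

We claim that $u_j\geqs x^{B-1-j}$ for every $j\geqs0$. If $j\leqs B-1$, this holds because $x^{B-1-j}\leqs1$. If $j\geqs B$, then by induction,
$$
u_j\;\geqs\;y\sum_{b=1}^{B}w_b\,x^{B-1-j+b}\;=\;y\,W(x)\,x^{B-1-j}\;=\;x^{B-1-j}.
$$

Now let $n=\minsup(k)$. By Proposition~\ref{prop:cosh},
$$
e^{2\sqrt{yn}}\;\geqs\;\cosh\big(2\sqrt{yn}\,\big)\;\geqs\;u_k\;\geqs\;(1/x)^{k-B+1}.
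$$
Taking logarithms and squaring gives the result.
\end{proof}

If only the pattern $1$ has positive weight, then $W(z)=z$ and $x=e^{-2}$ give exactly $k^2/e^2$. Admitting the blocks $12$ and $21$ as well, and taking $x=e^{-3/2}$, already raises the constant above $0.18$.

To go beyond Theorem~\ref{thm:fifth}, we enlarge the family of monotone blocks.

\begin{defn}
For positive integers $r$ and $c$, the \emph{rectangle} $\lambda_{r,c}$ is the inflation of the increasing permutation of size $r$ in which every block is decreasing of size $c$. Its blocks are called \emph{layers}.
\end{defn}

For example, $\lambda_{2,2}=2143$ and $\lambda_{2,3}=321654$. The monotone permutations are the rectangles with $r=1$ or $c=1$. Distinct pairs $(r,c)$ give distinct permutations, so the number of rectangles of size $b$ is the number of divisors of $b$.

The proof of the next proposition uses a decomposition due to Albert, Engen, Pantone and Vatter~\cite{AEPV}, who introduced it to study superpatterns for layered permutations.

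\begin{prop}\label{prop:rectangles}
Every permutation $\rho$ contains at most $|\rho|$ distinct rectangles. Hence, giving weight $1$ to each member of any set of rectangles, and weight $0$ to all other permutations, defines an admissible weighting.
\end{prop}

\begin{proof}
For a set $X$ of points of $\rho$, let $R_c(X)$ be the largest $r$ such that a subset of $X$ forms $\lambda_{r,c}$, or $0$ if there is no such $r$. The number of rectangles formed by subsets of $X$ is $\sum_{c\geqs1}R_c(X)$. We prove that this sum is at most $|X|$, by induction on $|X|$. The claim is trivial if $X$ is empty.

Otherwise, let $D$ be a largest decreasing subset of $X$. Let $L$ be the set of points of $X$ that lie to the lower left of some point of $D$. Let $U$ be the set of those that lie to the upper right of some point of $D$.

Since $D$ is decreasing, it is disjoint from both $L$ and $U$. Also, $L$ and $U$ are disjoint, because a common point would lie between two points of $D$ that form an increasing pair. Finally, any point of $X$ outside $L\cup D\cup U$ could be added to $D$, contrary to its maximality. So $L$, $D$ and $U$ partition $X$.

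If $c>|D|$, then $R_c(X)=0$. We claim that, for every $c$,
\begin{equation}\label{eq:split}
R_c(X)\;\leqs\;R_c(L)+1+R_c(U).
\end{equation}
Consider an occurrence of $\lambda_{r,c}$ in $X$. If all its layers lie in $L$, then $r\leqs R_c(L)$. If not, consider the first layer that does not lie in $L$. It has a point $p$ in $D\cup U$. Every point of every later layer lies to the upper right of $p$, and so belongs to $U$. Thus at most $R_c(L)$ layers precede this one, and at most $R_c(U)$ layers follow it. This proves~\eqref{eq:split}.

Summing~\eqref{eq:split} over $1\leqs c\leqs|D|$, and applying the induction hypothesis to $L$ and $U$, we obtain
$$
\sum_{c\geqs1}R_c(X)\;\leqs\;|L|+|D|+|U|\;=\;|X| ,
$$
as required.
\end{proof}

\begin{cor}\label{cor:best}
For every $k\geqs8$, we have $\minsup(k)\geqs0.2058\,(k-8)^2$.
\end{cor}

\begin{proof}
Give weight $1$ to each rectangle of size at most $9$. By Proposition~\ref{prop:rectangles}, this weighting is admissible. Its generating function is
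$$
W(z)\;=\;z+2z^2+2z^3+3z^4+2z^5+4z^6+2z^7+4z^8+3z^9 .
$$
We apply Theorem~\ref{thm:general} with $B=9$ and $x=1/3$. Since $W(1/3)=13425/19683$, the constant is
$$
\frac14\cdot\frac{13425}{19683}\cdot(\ln3)^2\;=\;0.205803\ldots,
$$
which exceeds $0.2058$.
\end{proof}

We end this section by showing that there is a limit to what other weightings can achieve.

\begin{prop}\label{prop:limit}
If $W$ is the generating function of an admissible weighting, then $\frac14W(x)(\ln x)^2\leqs\frac14$ for every $x\in(0,1)$.
\end{prop}

\begin{proof}
Let $A_b$ be the total weight of the permutations of size at most $b$. Applying admissibility to a smallest $b$-superpattern gives $A_b\leqs\minsup(b)$, and $\minsup(b)\leqs\ceil{(b^2+1)/2}$ by~\cite{EV}. The successive differences of this last bound, starting from $A_0=0$, are $1,2,2,4,4,6,6,\ldots$. Therefore
$$
W(x)\;=\;(1-x)\sum_{b\geqs1}A_bx^b\;\leqs\;x+\frac{2x^2}{(1-x)(1-x^2)} .
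$$
Put $x=e^{-s}$ with $s>0$. Since $\sinh t\geqs t$ for $t\geqs0$,
$$
\frac{2x^2}{(1-x)(1-x^2)}\;=\;\frac{e^{-s/2}}{2\sinh(s/2)\sinh s}\;\leqs\;\frac{e^{-s/2}}{s^2},
$$
and so $s^2W(x)\leqs s^2e^{-s}+e^{-s/2}$. Now $se^{-3s/4}\leqs4/(3e)<1/2$, which gives
$$
s^2e^{-s}\;\leqs\;\tfrac{s}{2}\,e^{-s/4}\;\leqs\;2e^{-s/4}\sinh(s/4)\;=\;1-e^{-s/2}.
$$
Hence $s^2W(x)\leqs1$.
\end{proof}

\section{Directions for further research}
\label{section:further}

Finding the best constant that Theorem~\ref{thm:general} can provide amounts, for each $x$, to solving a linear program. Corollary~\ref{cor:best} and Proposition~\ref{prop:limit} place the answer between $0.2058$ and $0.25$.

\begin{question}
What is the supremum of $\frac14W(x)(\ln x)^2$, taken over all admissible weightings and all $x\in(0,1)$?
\end{question}

Inequality~\eqref{eq:main} treats each value of $m$ separately. It makes no use of the fact that one permutation has to meet the requirements for all values of $m$ at once. An argument that relates different values of $m$ might pass the limit in Proposition~\ref{prop:limit}.

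\begin{question}
Is $\minsup(k)\geqs(1/4-o(1))k^2$? Does $\minsup(k)/k^2$ converge?
\end{question}

Finally, our argument relies on inflations with linearly many nontrivial blocks, and these make up a vanishing proportion of all patterns. In contrast, Chroman, Kwan and Singhal~\cite{CKS} show that a permutation below their bound contains only $o(k!)$ patterns of size $k$. We have not improved that statement. It may be that containing almost every pattern is substantially easier than containing all of them.

\begin{question}
Is there a constant $c<1/5$ such that, for large $k$, some permutation of size at most $ck^2$ contains all but $o(k!)$ of the patterns of size $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AEPV}
M.~Albert, M.~Engen, J.~Pantone and V.~Vatter.
Universal layered permutations.
\emph{Electron. J. Combin.} 25(3) (2018), Paper 3.23.

\bibitem{ADT}
D.~J. Altschuler, Q.~Dubroff and K.~Tikhomirov.
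Online permutation embedding: optimal stopping and scaling laws.
arXiv:2608.19050, 2026.

\bibitem{Arratia}
R.~Arratia.
On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern.
\emph{Electron. J. Combin.} 6 (1999), Note 1.

\bibitem{BHT}
D.~Bevan, C.~Homberger and B.~E. Tenner.
Prolific permutations and permuted packings: downsets containing many large patterns.
\emph{J. Combin. Theory Ser. A} 153 (2018), 98--121.

\bibitem{BLR}
B.~Bollob\'as, I.~Leader and A.~J. Radcliffe.
Reverse Kleitman inequalities.
\emph{Proc. London Math. Soc.} (3) 58 (1989), 153--168.

\bibitem{BR}
B.~Bollob\'as and A.~J. Radcliffe.
Defect Sauer results.
\emph{J. Combin. Theory Ser. A} 72 (1995), 189--208.

\bibitem{CKS}
Z.~Chroman, M.~Kwan and M.~Singhal.
Lower bounds for superpatterns and universal sequences.
\emph{J. Combin. Theory Ser. A} 182 (2021), 105467.

\bibitem{EV}
M.~Engen and V.~Vatter.
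Containing all permutations.
\emph{Amer. Math. Monthly} 128 (2021), 4--24.

\bibitem{EELW}
H.~Eriksson, K.~Eriksson, S.~Linusson and J.~W\"astlund.
Dense packing of patterns in a permutation.
\emph{Ann. Comb.} 11 (2007), 459--470.

\bibitem{Hunter}
Z.~Hunter.
An asymptotically tight lower bound for superpatterns with small alphabets.
\emph{Comb. Theory} 3(2) (2023).

\bibitem{Miller}
A.~Miller.
Asymptotic bounds for permutations containing many different patterns.
\emph{J. Combin. Theory Ser. A} 116 (2009), 92--108.

\end{thebibliography}

\end{document}
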